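\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OGA}{\mathrm{OGA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\cf}{cf}

\title{Free Suslin trees, entangled lines and OGA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC 2020: 03E35, 03E05, 06A05.}
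\thanks{\emph{Keywords}: Entangled linear orders, free Suslin trees, Open Graph Axiom.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mart\'inez-Ranero and Polymeris that
the Open Graph Axiom (OGA), together with $\mathfrak c=\omega_2$, is consistent
with the existence of a $2$-entangled Suslin line. The lexicographic ordering
of a $2$-free Suslin tree is such a line, and the classical c.c.c.\ iteration
for OGA keeps the tree $2$-free. The supercompact cardinal of the original
proof is not needed, which solves the problem left open by those authors.
\end{abstract}
\maketitle

\section{Introduction and main results}

An uncountable linear order $L$ is \emph{$2$-entangled} when every uncountable
family of pairwise disjoint increasing pairs from $L$ has two members $(a,b)$,
$(a',b')$ with $a<a'$ and $b<b'$, and also two members with $a<a'$ and $b>b'$.
The notion goes back to the work of Abraham and Shelah \cite{AS81} on sets of
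reals. Every such order is c.c.c., and Todorcevic's Open Graph Axiom ($\OGA$)
rules out the separable ones \cite{Tod89}. Under $\OGA$, the only candidates
left are Suslin lines.

A $2$-entangled Suslin line was first obtained by Krueger \cite{Kru20} by
forcing, and then by Carroy, Levine and Notaro \cite{CLN} from $\diamondsuit$.
Starting from a supercompact cardinal, Mart\'inez-Ranero and Polymeris
\cite{MP} showed that such a line can exist under $\OGA$, which settled
questions from \cite{CLN} and \cite{McK}. Their proof introduces a new form of
entangledness and a matching form of properness, and rests on a new
preservation theorem for countable support iterations. They ask whether the
large cardinal can be avoided. We prove the following.

\begin{theorem*}
If $\ZFC$ is consistent, then so is $\ZFC+\OGA+\mathfrak c=\omega_2$ together
with the existence of a $2$-entangled Suslin line.
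\end{theorem*}

The idea is to derive entangledness from the countable chain condition of a
family of trees. The iteration then has only a chain condition to preserve, and
finite supports suffice. There are four steps.

\begin{itemize}\itemsep0em
\item \emph{Step 1:} If a binary Suslin tree is $2$-free, its lexicographic
ordering is a $2$-entangled Suslin line. Such trees exist under
$\diamondsuit$. (Section~\ref{sec:free})
\item \emph{Step 2:} Under $\CH$, Todorcevic's poset for an instance of $\OGA$
has c.c.c.\ product with every c.c.c.\ tree. The reason is that a decreasing
family of closed sets indexed by such a tree has only countably many members.
(Section~\ref{sec:oga})
\item \emph{Step 3:} This property passes to finite support iterations, by the
$\Delta$-system lemma. (Section~\ref{sec:iteration})
\item \emph{Step 4:} The usual iteration of length $\omega_2$ over the
constructible universe gives the model. (Section~\ref{sec:model})
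\end{itemize}

The ingredients have a long history. Free Suslin trees are due to Jensen; see
\cite{DJ74} and \cite[\S2.1]{AS93}. Step~1 is closest to Krueger's work
\cite{Kru20}, which characterizes freeness by an analogue of entangledness for
trees; our two cases parallel those of his Proposition~3.8. The poset of Step~2
and the iteration of Step~4 are Todorcevic's \cite[Theorem~4.4]{Tod89} (see also
\cite{Vel92}). Separating points by elementary submodels is a method of
Abraham, Rubin and Shelah \cite{ARS85}, which Notaro \cite{Not26} has recently
used with this poset to preserve a weak form of entangledness of reals. That
$\OGA$ can coexist with a Suslin tree goes back to Farah \cite{Far96}; see also
\cite{Tod11}. Our contribution is the observation that these pieces already
yield the theorem, along with a short treatment of Step~2. All four steps are
proved in full. We assume only textbook forcing \cite{Jech} and Jensen's theorem
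that the diamond principles hold in the constructible universe \cite{Jen72}.

\section{Preliminaries}

\subsection{Trees and lexicographic orderings}
By a \emph{c.c.c.\ tree} we mean a tree in which every node has countable
height and every antichain is countable. Its levels are antichains, so it has
only countably many nodes below any countable height. We write $t\res\delta$
for the node of height $\delta$ below or equal to $t$. The \emph{cone} $C(u)$
consists of $u$ and the nodes above it. A tree is viewed as a forcing poset with
the reverse order, so that two nodes are compatible exactly when they are
comparable.

\begin{lemma}\label{lem:level}
Let $D$ be a downward closed subset of a c.c.c.\ tree $T$. For all sufficiently
large $\delta<\omega_1$ and all $t\in T$ of height at least $\delta$, we have
$t\in D$ if and only if $t\res\delta\in D$. In particular, if $D$ is
uncountable, then it includes a cone.
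\end{lemma}
\begin{proof}
The minimal elements of $T\setminus D$ form an antichain. Let $\delta<\omega_1$
exceed all their heights. If $t\notin D$, then one of them lies below $t$, hence
below $t\res\delta$, and so $t\res\delta\notin D$. The converse holds because
$D$ is downward closed. An uncountable $D$ has a node $u$ of height $\delta$,
and then $C(u)\subseteq D$.
\end{proof}

For $s,t\in2^{<\omega_1}$, let $|s|$ be the length of $s$, let $si$ abbreviate
$s\cat i$, and let $s\wedge t$ be the longest common initial segment of $s$ and
$t$. A \emph{binary tree} is a set $S\subseteq2^{<\omega_1}$, ordered by
inclusion and closed under initial segments, such that $S\cap2^\alpha$ is
countable and nonempty for each $\alpha<\omega_1$, and $s0,s1\in S$ whenever
$s\in S$. We put $S\res\alpha=S\cap2^{<\alpha}$.

The \emph{lexicographic ordering} of $S$ is defined by letting $s<t$ if
$s\cat\frac12$ is smaller than $t\cat\frac12$ at the first coordinate where
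these sequences differ. This is a linear order, and it has the following
properties.
\begin{enumerate}[(L1)]
\item The cone $C(s0)$ lies to the left of $s$, and $C(s1)$ lies to its right.
\item Every cone is convex.
\item If $a<b$, then the open interval from $a$ to $b$ includes a cone $C(c)$
with $c\supseteq a\wedge b$.
\end{enumerate}
Indeed, (L1) is immediate. If $x\notin C(s)$, then $x\cat\frac12$ differs from
$s$ at a coordinate below $|s|$, so all of $C(s)$ is on one side of $x$; this
gives (L2). For (L3), let $m=a\wedge b$, and note that $a\in\{m\}\cup C(m0)$ and
$b\in\{m\}\cup C(m1)$. By (L1) we can take $c=a1$ if $a\neq m$, and $c=b0$ if
$a=m$.

\subsection{Entangled linear orders}
A linear order is \emph{c.c.c.} if it has no uncountable family of pairwise
disjoint nonempty open intervals, and \emph{separable} if some countable set
meets all its nonempty open intervals. A \emph{Suslin line} has the first
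property but not the second.

Two increasing pairs $(a,b)$ and $(a',b')$ \emph{realize the type} $(<,<)$ if
$a<a'$ and $b<b'$, and they realize $(<,>)$ if $a<a'$ and $b>b'$. Our definition
of $2$-entangledness mentions only these two types. The other two, $(>,>)$ and
$(>,<)$, are obtained by exchanging the pairs.

\subsection{The Open Graph Axiom}
An \emph{open graph} consists of a separable metric space $X$ and a symmetric,
irreflexive, open relation $E\subseteq X^2$. A set of vertices is a
\emph{clique} if any two distinct members are adjacent, and \emph{independent}
if no two are. It is \emph{countably chromatic} if countably many independent
sets cover it.

\begin{definition}
$\OGA$ asserts that an open graph which is not countably chromatic has an
uncountable clique.
\end{definition}

To simplify the bookkeeping, we work inside a single open graph, familiar from
the study of gaps. Let
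\[
K=\{(a,b)\in\mathcal P(\omega)^2:a\cap b=\emptyset\},\qquad
(a,b)\sim(a',b')\iff(a\cap b')\cup(a'\cap b)\neq\emptyset .
\]
The topology of $K$ is inherited from $2^\omega\times2^\omega$, and \emph{basic}
open sets in $K$ and $K^n$ are taken from the usual countable bases. For
$c\subseteq\omega$, let
$I(c)=\{(a,b)\in K:a\subseteq c,\ b\cap c=\emptyset\}$.

\begin{lemma}\label{lem:universal}\leavevmode
\begin{enumerate}[\rm(1)]
\item Every open graph is isomorphic, as a graph, to $(X,\sim)$ for some
$X\subseteq K$.
\item A set $X\subseteq K$ is countably chromatic if and only if
$X\subseteq\bigcup_{n<\omega}I(c_n)$ for some sequence $(c_n)_{n<\omega}$ of
subsets of $\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given an open graph $(Z,E)$ and a base $\{B_n:n<\omega\}$ of $Z$, put
$a_x=\{n:x\in B_n\}$ and $b_x=\{n:\{x\}\times B_n\subseteq E\}$. These sets are
disjoint since $E$ is irreflexive, and $a_x$ determines $x$. As $E$ is open,
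$(x,y)\in E$ if and only if $b_x\cap a_y\neq\emptyset$. By the symmetry of $E$,
the map $x\mapsto(a_x,b_x)$ is as required.

(2) Each $I(c)$ is independent. Conversely, an independent set $J$ is included
in $I(c)$ for $c=\bigcup\{a:(a,b)\in J\}$.
\end{proof}

The next fact is due to Todorcevic \cite{Tod89}. It is needed only for
Corollary~\ref{cor:nonsep}.

\begin{proposition}\label{prop:sep}
Under $\OGA$, no separable linear order is $2$-entangled.
\end{proposition}
\begin{proof}
Suppose $L$ is uncountable and $\{d_n:n<\omega\}$ meets all its nonempty open
intervals. The map $x\mapsto\sum_{d_n<x}2^{-n}$ is nondecreasing and at most
two-to-one, so an uncountable suborder of $L$ embeds in $\mathbb R$. Take an
uncountable family of pairwise disjoint increasing pairs from this suborder,
view it as a subset of $\mathbb R^2$, and join two pairs if they realize $(<,<)$
in some order. This graph is open. By $\OGA$ it has an uncountable clique, which
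omits the type $(<,>)$, or an uncountable independent set, which omits $(<,<)$.
\end{proof}

\section{Free trees and entangledness}\label{sec:free}

In this section we obtain a $2$-entangled Suslin line from a hypothesis that
concerns only antichains in trees.

\begin{definition}
For a binary tree $S$ and $m\in S$, let
\[
S[m]=\{(s,t)\in S\times S:|s|=|t|,\ m0\subseteq s,\ m1\subseteq t\},
\]
a tree under coordinatewise inclusion. We call $S$ \emph{$2$-free} if $S$ and
all the trees $S[m]$ are c.c.c.\ trees.
\end{definition}

For normal trees this is the usual notion: up to the order of the coordinates,
the derived trees of dimension $2$ are the cones of the trees $S[m]$.

\begin{theorem}\label{thm:line}
If $S$ is a $2$-free binary tree, then $(S,<)$ is a $2$-entangled Suslin line.
\end{theorem}
\begin{proof}
By (L3), pairwise disjoint intervals include pairwise disjoint cones, whose
roots form an antichain. Hence $(S,<)$ is c.c.c. Given a countable subset of
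$S$, take a node $s$ longer than all its members. The open interval from $s0$ to
$s1$ contains $s$ and, by (L2), is included in $C(s)$, so it misses the given
set. Hence $(S,<)$ is not separable.

Now let $(a_\xi,b_\xi)$, $\xi<\omega_1$, be pairwise disjoint increasing pairs,
and put $m_\xi=a_\xi\wedge b_\xi$.

\emph{Case 1: the set $\{m_\xi:\xi<\omega_1\}$ is uncountable.}
Lemma~\ref{lem:level}, applied to its downward closure, gives $u\in S$ such that
every node of $C(u)$ is an initial segment of some $m_\xi$. Choose
$m_\xi\supseteq u0$ and $m_\eta\supseteq u1$. Then
$a_\xi<b_\xi<u<a_\eta<b_\eta$, so $(<,<)$ is realized. By (L3) there is
$c\supseteq m_\xi$ such that $C(c)$ lies strictly between $a_\xi$ and $b_\xi$.
Choose $m_\zeta\supseteq c$. Then $a_\xi<a_\zeta<b_\zeta<b_\xi$, so $(<,>)$ is
realized.

\emph{Case 2: there is $m$ such that $m_\xi=m$ for uncountably many $\xi$.}
Keep only these pairs, and discard the one containing $m$, if there is one. Then
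$a_\xi\supseteq m0$ and $b_\xi\supseteq m1$ for all remaining $\xi$. Since the
pairs are disjoint and the levels of $S$ are countable, the ordinals
$\min(|a_\xi|,|b_\xi|)$ are unbounded in $\omega_1$. Thus the downward closed
set
\[
\{(s,t)\in S[m]:s\subseteq a_\xi\text{ and }t\subseteq b_\xi\text{ for some }\xi\}
\]
is uncountable. By Lemma~\ref{lem:level} it includes the cone of $S[m]$ above
some $(u,v)$. So for all $i,j<2$, one of our pairs extends $(ui,vj)$. By (L1),
pairs extending $(u0,v0)$ and $(u1,v1)$ realize $(<,<)$, while pairs extending
$(u0,v1)$ and $(u1,v0)$ realize $(<,>)$.
\end{proof}

\subsection{Constructing a \texorpdfstring{$2$}{2}-free tree}
We include the classical construction, in the binary form that we use.

\begin{proposition}[Jensen]\label{prop:jensen}
If $\diamondsuit$ holds, then there is a $2$-free binary tree.
\end{proposition}
\begin{proof}
Transfer a $\diamondsuit$-sequence along a bijection between $\omega_1$ and
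$(2^{<\omega_1})^2$. This gives sets $A_\alpha$ such that, for every binary tree
$S$ and every $A\subseteq S^2$, we have $A_\alpha=A\cap(S\res\alpha)^2$ for
stationarily many $\alpha<\omega_1$.

We build $S$ level by level, so that each node has extensions on all higher
levels. Only a limit level $\alpha$ involves a choice. Let $R=S\res\alpha$, and
for $m\in R$ let $R[m]$ be the part of $S[m]$ built so far. For each $s\in R$ we
obtain $b_s\in2^\alpha$ as the union of a chain of approximations in $R$,
starting with $s$. We carry out the following countably many tasks, one at a
time, in $\omega$ steps.
\begin{enumerate}[(a)]
\item For $s\in R$ and $\beta<\alpha$: extend the approximation of $b_s$ to
length at least $\beta$.
\item For $s\ne s'$ and $m$ in $R$: extend the approximations of $b_s$ and
$b_{s'}$ to a common length greater than $|m|$. If the resulting pair is in
$R[m]$ and is comparable with a member of $A_\alpha\cap R[m]$, extend it, if
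necessary, so that it extends such a member.
\end{enumerate}
Level $\alpha$ of $S$ is $\{b_s:s\in R\}$.

Let $A$ be a maximal antichain of $S[m]$. For club many limit $\alpha>|m|$, each
member of $S[m]\cap(S\res\alpha)^2$ is comparable with a member of
$A\cap(S\res\alpha)^2$. Choose such an $\alpha$ with
$A_\alpha=A\cap(S\res\alpha)^2$. By (b), every pair in $S[m]$ of length
$\alpha$ extends a member of $A_\alpha$. Hence $A=A_\alpha$ is countable.

Finally, an uncountable antichain of $S$ would have uncountably many members
above $\langle i\rangle$ for some $i<2$. Pairing each with a node of the same
length above $\langle1-i\rangle$ would give an uncountable antichain of
$S[\emptyset]$.
\end{proof}

\section{Forcing the Open Graph Axiom}\label{sec:oga}

By Theorem~\ref{thm:line}, it is enough to force $\OGA$ without adding
uncountable antichains to c.c.c.\ trees. Here we deal with a single graph.

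\begin{definition}
A poset $\Q$ is \emph{tree-c.c.c.} if $\Q\times T$ is c.c.c.\ for every
c.c.c.\ tree $T$.
\end{definition}

Recall that $\P*\dot\Q$ is c.c.c.\ if and only if $\P$ is c.c.c.\ and forces
$\dot\Q$ to be c.c.c. Therefore a tree-c.c.c.\ poset is c.c.c., and it forces
every c.c.c.\ tree of the ground model to remain one. Countable posets are
clearly tree-c.c.c.

\begin{lemma}\label{lem:closed}
Let $T$ be a c.c.c.\ tree, and let $F_t$, $t\in T$, be closed subsets of $K^n$
such that $F_s\supseteq F_t$ whenever $s\le_Tt$. Then $\{F_t:t\in T\}$ is
countable.
\end{lemma}
\begin{proof}
For each basic open $B$, the set $\{t:F_t\cap B\neq\emptyset\}$ is downward
closed. Choose $\delta$ satisfying Lemma~\ref{lem:level} for all these countably
many sets. If $t$ has height at least $\delta$, then $F_t$ and
$F_{t\restriction\delta}$ meet the same basic open sets, so they are equal. Only
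countably many nodes have height at most $\delta$.
\end{proof}

For the rest of this section, assume $\CH$ and fix $X\subseteq K$ which is not
countably chromatic. Recursively choose an increasing sequence of countable
models $M_\alpha\prec H(\omega_2)$ and points $x_\alpha\in X$, for
$\alpha<\omega_1$, such that:
\begin{enumerate}[(i)]
\item every closed subset of every $K^n$ is an element of some $M_\alpha$;
\item $x_\beta\in M_\alpha$ whenever $\beta<\alpha$;
\item $x_\alpha$ lies in no independent subset of $K$ that is an element of
$M_\alpha$.
\end{enumerate}
We can arrange (i) because there are only $\aleph_1$ closed sets, and (iii)
because $X$ is not countably chromatic. Singletons are independent, so the
$x_\alpha$ are distinct. For $\bar x,\bar y\in K^n$, write $\bar x\sim\bar y$ if
$\bar x(i)\sim\bar y(i)$ for all $i<n$.

\begin{lemma}\label{lem:neighbor}
Suppose that $F\subseteq K^n$ is an element of $M_\alpha$, that
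$\alpha\le\alpha_0<\dots<\alpha_{n-1}$, and that
$\bar x=(x_{\alpha_0},\dots,x_{\alpha_{n-1}})\in F$. Then $\bar x\sim\bar y$ for
some $\bar y\in F$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $n>0$, write
$\bar x=\bar u\cat x_\beta$, where $\beta=\alpha_{n-1}$. By (ii), the section
$Z=\{z:\bar u\cat z\in F\}$ is an element of $M_\beta$. So is the set of points
of $Z$ with no neighbor in $Z$, and this set is independent. By (iii),
$x_\beta$ has a neighbor in $Z$. Hence some basic open set $U$ meets $Z$ and
consists of neighbors of $x_\beta$. The set
\[
F'=\{\bar w\in K^{n-1}:\bar w\cat z\in F\text{ for some }z\in U\}
\]
is an element of $M_\alpha$ and contains $\bar u$. By induction there are
$\bar w$ and $z\in U$ with $\bar u\sim\bar w$ and $\bar w\cat z\in F$. Take
$\bar y=\bar w\cat z$.
\end{proof}

\begin{theorem}\label{thm:step}
Assume $\CH$. If $X\subseteq K$ is not countably chromatic, then there is a
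tree-c.c.c.\ poset of size at most $\aleph_1$ which forces that $X$ has an
uncountable clique.
\end{theorem}
\begin{proof}
Let $\Q$ be the set of finite cliques in $\{x_\alpha:\alpha<\omega_1\}$, ordered
by reverse inclusion. Let $T$ be a c.c.c.\ tree and let
$(q_\xi,t_\xi)\in\Q\times T$ for $\xi<\omega_1$. We look for two compatible
terms of this sequence.

After thinning out, the $q_\xi$ form a $\Delta$-system with root $r$, and all
the sets $q_\xi\setminus r$ have the same size $n$. If $n=0$, any two comparable
$t_\xi$, $t_\eta$ will do, so assume $n>0$. Let $\bar y_\xi\in K^n$ list the
points $x_\alpha$ of $q_\xi\setminus r$ in increasing order of $\alpha$. Since
$\sim$ is open, we may also assume that all the $\bar y_\xi$ lie in one basic
open set $U_0\times\dots\times U_{n-1}$ such that, for $i\neq j$, every point of
$U_i$ is adjacent to every point of $U_j$. Consequently, if
$\bar y_\xi\sim\bar y_\eta$, then $\xi\neq\eta$ and $q_\xi\cup q_\eta$ is a
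clique.

For $t\in T$, let $F_t$ be the closure of $\{\bar y_\eta:t\le_Tt_\eta\}$ in
$K^n$. By Lemma~\ref{lem:closed} and (i), a single $M_\alpha$ contains every
$F_t$. As the tuples $\bar y_\xi$ are pairwise disjoint, one of them has no
coordinate in $\{x_\beta:\beta<\alpha\}$. Fix such a $\xi$. Since
$\bar y_\xi\in F_{t_\xi}$, Lemma~\ref{lem:neighbor} shows that the open set
$\{\bar y:\bar y_\xi\sim\bar y\}$ meets $F_{t_\xi}$. It therefore contains some
$\bar y_\eta$ with $t_\xi\le_Tt_\eta$. Then $(q_\xi\cup q_\eta,t_\eta)$ extends
both $(q_\xi,t_\xi)$ and $(q_\eta,t_\eta)$. Thus $\Q$ is tree-c.c.c.

The union of the generic filter is a clique, and some $q\in\Q$ forces it to be
uncountable. Otherwise, by the c.c.c., there would be an $\alpha$ such that
every condition forces it to be included in $\{x_\beta:\beta<\alpha\}$, and the
condition $\{x_\alpha\}$ does not. The part of $\Q$ below $q$ is the required
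poset.
\end{proof}

\section{Preservation under finite support iterations}\label{sec:iteration}

The standard proof that finite support iterations preserve the c.c.c.\ also
gives what we need.

\begin{lemma}\label{lem:iteration}
Let $\langle\P_\alpha,\dot\Q_\beta:\alpha\le\gamma,\ \beta<\gamma\rangle$ be a
finite support iteration in which each $\dot\Q_\beta$ is forced to be
tree-c.c.c. Then $\P_\gamma$ is tree-c.c.c.
\end{lemma}
\begin{proof}
Fix a c.c.c.\ tree $T$. We show by induction that $\P_\alpha\times T$ is c.c.c.,
which is clear for $\alpha=0$. If it holds for $\alpha$, then $\P_\alpha$ is
c.c.c.\ and forces that $T$ is a c.c.c.\ tree, hence that $\dot\Q_\alpha\times T$
is c.c.c. So $\P_\alpha*(\dot\Q_\alpha\times\check T)$ is c.c.c., and
$\P_{\alpha+1}\times T$ embeds densely in it.

Let $\alpha$ be a limit and let $(p_\xi,t_\xi)\in\P_\alpha\times T$ for
$\xi<\omega_1$. We may assume that the supports of the $p_\xi$ form a
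$\Delta$-system, whose root is included in some $\beta<\alpha$. By induction
there are $\xi\neq\eta$ such that $(p_\xi\res\beta,t_\xi)$ and
$(p_\eta\res\beta,t_\eta)$ are compatible. The supports of $p_\xi$ and $p_\eta$
are disjoint from $\beta$ on, so $(p_\xi,t_\xi)$ and $(p_\eta,t_\eta)$ are
compatible as well.
\end{proof}

\section{Consistency results}\label{sec:model}

We now put the pieces together. The principle
$\diamondsuit(E^{\omega_2}_{\omega_1})$ provides sets $D_\alpha\subseteq\alpha$,
for $\alpha<\omega_2$ of cofinality $\omega_1$, such that every
$D\subseteq\omega_2$ satisfies $D\cap\alpha=D_\alpha$ for stationarily many such
$\alpha$.

\begin{theorem}\label{thm:oga}
Assume $\CH$ and $\diamondsuit(E^{\omega_2}_{\omega_1})$. Then some
tree-c.c.c.\ poset forces $\OGA+\mathfrak c=\omega_2$.
\end{theorem}
\begin{proof}
We define a finite support iteration
$\langle\P_\alpha,\dot\Q_\beta:\alpha\le\omega_2,\ \beta<\omega_2\rangle$ of
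tree-c.c.c.\ posets of size at most $\aleph_1$. By Lemma~\ref{lem:iteration},
every $\P_\alpha$ will be tree-c.c.c. As usual, we present each iterand as a
preorder on $\omega_1$, so that the conditions of $\P_\alpha$ can be taken to be
the finite partial functions from $\alpha$ to $\omega_1$.

Let $R_\alpha$ be the collection of all countable sets of pairs $(\check n,p)$
with $n<\omega$ and $p\in\P_\alpha$. It does not depend on the choice of the
iterands. By the c.c.c., every $\P_\alpha$-name for a real is forced to equal a
member of $R_\alpha$. Here a real is a subset of $\omega$, and pairs and
$\omega$-sequences of reals are identified with reals in a fixed recursive way.
By $\CH$, we have $|R_\alpha|\le\aleph_1$ for $\alpha<\omega_2$, so these
$\P_\alpha$ force $\CH$. Also $R_\alpha=\bigcup_{\beta<\alpha}R_\beta$ whenever
$\cf(\alpha)>\omega$. Fix an enumeration
$R_{\omega_2}=\{\tau_\xi:\xi<\omega_2\}$.

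Suppose $\P_\alpha$ is defined, and let $G_\alpha$ denote its generic filter. If
$\cf(\alpha)=\omega_1$, consider in $V[G_\alpha]$ the set
\[
X_\alpha=K\cap\{\tau_\xi[G_\alpha]:\xi\in D_\alpha\text{ and }\tau_\xi\in R_\alpha\}.
\]
If $X_\alpha$ is not countably chromatic there, let $\Q_\alpha$ be a poset given
by Theorem~\ref{thm:step} for $X_\alpha$. In all other cases, including when
$\cf(\alpha)\neq\omega_1$, let $\Q_\alpha$ be Cohen forcing.

The poset $\P_{\omega_2}$ preserves cardinals and adds $\aleph_2$ Cohen reals.
Since $|R_{\omega_2}|=\aleph_2$, it forces $\mathfrak c=\omega_2$. To verify
$\OGA$, suppose that $p$ forces that $\dot X\subseteq K$ is not countably
chromatic. By Lemma~\ref{lem:universal}(1), it suffices to show that $p$ forces
$\dot X$ to have an uncountable clique.

Let $D=\{\xi<\omega_2:p\Vdash\tau_\xi\in\dot X\}$. Read each
$\sigma\in R_{\omega_2}$ as a name for a sequence $(\sigma_n)_{n<\omega}$ of
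subsets of $\omega$. By the maximal principle there is $f(\sigma)\in D$ such
that
\[
p\Vdash\tau_{f(\sigma)}\notin\textstyle\bigcup_{n<\omega}I(\sigma_n).
\]
Each $R_\beta$ with $\beta<\omega_2$ has size at most $\aleph_1$. So for club
many $\alpha<\omega_2$, we have $f(\sigma)<\alpha$ and
$\tau_{f(\sigma)}\in R_\alpha$ for all
$\sigma\in\bigcup_{\beta<\alpha}R_\beta$. Choose such an $\alpha$ with
$\cf(\alpha)=\omega_1$ and $D_\alpha=D\cap\alpha$.

Let $G$ be generic with $p\in G$, and let $G_\alpha=G\cap\P_\alpha$. Since
$D_\alpha\subseteq D$, we have $X_\alpha\subseteq\dot X[G]$. Any sequence
$(c_n)_{n<\omega}$ of subsets of $\omega$ in $V[G_\alpha]$ is named by some
$\sigma\in R_\alpha$. Then $f(\sigma)\in D_\alpha$ and
$\tau_{f(\sigma)}\in R_\alpha$, so $\tau_{f(\sigma)}[G]$ is a point of
$X_\alpha$ outside $\bigcup_nI(c_n)$. By Lemma~\ref{lem:universal}(2), $X_\alpha$
is not countably chromatic in $V[G_\alpha]$. Hence $\Q_\alpha$ adds an
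uncountable clique in $X_\alpha$, and it remains uncountable in $V[G]$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume $\diamondsuit$ and $\diamondsuit(E^{\omega_2}_{\omega_1})$. Then there is
a c.c.c.\ forcing extension which satisfies $\OGA+\mathfrak c=\omega_2$ and
contains a $2$-entangled Suslin line.
\end{theorem}
\begin{proof}
Let $S$ be a $2$-free binary tree, given by Proposition~\ref{prop:jensen}. As
$\diamondsuit$ implies $\CH$, we can force with the poset of
Theorem~\ref{thm:oga}. It is tree-c.c.c., so $S$ and all the trees $S[m]$ remain
c.c.c.\ trees. Thus $S$ is a $2$-free binary tree in the extension, and
Theorem~\ref{thm:line} applies there.
\end{proof}

Both diamond principles hold in the constructible universe \cite{Jen72}, so the
theorem stated in the introduction follows. With Proposition~\ref{prop:sep}, we
also recover the answer to the question of \cite{CLN}, now without large
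cardinals.

\begin{corollary}\label{cor:nonsep}
It is consistent relative to $\ZFC$ that $2$-entangled linear orders exist and
that none of them is separable.
\end{corollary}

\section{Final remarks and open questions}

Theorem~\ref{thm:main} gives a positive answer to the problem that closes
\cite{MP}. The preservation theorem of that paper concerns a much wider class of
proper forcings, and we have bypassed it rather than reproved it. Our argument
uses $2$-freeness only as a sufficient condition for entangledness, and it
leaves the following question untouched.

\begin{problem}
If there is a $2$-entangled Suslin line, must there be a $2$-free Suslin tree?
\end{problem}

\begin{thebibliography}{ARS85}

\bibitem[ARS85]{ARS85}
U. Abraham, M. Rubin and S. Shelah,
\emph{On the consistency of some partition theorems for continuous colorings,
and the structure of $\aleph_1$-dense real order types},
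Ann. Pure Appl. Logic \textbf{29} (1985), 123--206.

\bibitem[AS81]{AS81}
U. Abraham and S. Shelah,
\emph{Martin's axiom does not imply that every two $\aleph_1$-dense sets of
reals are isomorphic}, Israel J. Math. \textbf{38} (1981), 161--176.

\bibitem[AS93]{AS93}
U. Abraham and S. Shelah,
\emph{A $\Delta^2_2$ well-order of the reals and incompactness of $L(Q^{MM})$},
Ann. Pure Appl. Logic \textbf{59} (1993), 1--32.

\bibitem[CLN25]{CLN}
R. Carroy, M. Levine and L. Notaro,
\emph{Some questions on entangled linear orders}, arXiv:2507.17503.

\bibitem[DJ74]{DJ74}
K. J. Devlin and H. Johnsbr{\aa}ten,
\emph{The Souslin problem}, Lecture Notes in Math. 405, Springer, 1974.

\bibitem[Far96]{Far96}
I. Farah, \emph{OCA and towers in $\mathcal P(\mathbb N)/\mathrm{fin}$},
Comment. Math. Univ. Carolin. \textbf{37} (1996), 861--866.

\bibitem[Jec03]{Jech}
T. Jech, \emph{Set theory}, third millennium edition, Springer, 2003.

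\bibitem[Jen72]{Jen72}
R. B. Jensen, \emph{The fine structure of the constructible hierarchy},
Ann. Math. Logic \textbf{4} (1972), 229--308.

\bibitem[Kru20]{Kru20}
J. Krueger, \emph{Entangledness in Suslin lines and trees},
Topology Appl. \textbf{275} (2020); arXiv:1910.08793.

\bibitem[McK14]{McK}
P. McKenney, question on MathOverflow, 2014, as cited in \cite{MP}.

\bibitem[MP25]{MP}
C. Mart\'inez-Ranero and L. Polymeris,
\emph{Entangled Suslin lines and OGA}, arXiv:2512.01065.

\bibitem[Not26]{Not26}
L. Notaro, \emph{Open colorings and Baumgartner's axiom}, arXiv:2601.01166.

\bibitem[Tod89]{Tod89}
S. Todorcevic, \emph{Partition problems in topology},
Contemp. Math. 84, Amer. Math. Soc., 1989.

\bibitem[Tod11]{Tod11}
S. Todorcevic, \emph{Forcing with a coherent Souslin tree}, preprint, 2011.

\bibitem[Vel92]{Vel92}
B. Veli\v{c}kovi\'c, \emph{Applications of the open coloring axiom},
in: Set theory of the continuum, MSRI Publ. 26, Springer, 1992, 137--154.

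\end{thebibliography}

\end{document}
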